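\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hA}{\hat{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\title{Finite beta-expansions of natural numbers\\ in almost all Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

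\begin{document}
\maketitle

\begin{abstract}
A number $\beta>1$ has property (F$_1$) if every natural number has a finite beta-expansion. We characterize this property for almost all Pisot numbers of each degree: it holds if and only if the natural numbers up to $\beta\,\omega(\beta)$ have finite expansions, where $\omega$ is any function tending to infinity. We also show that (F$_1$) holds without positive finiteness for a positive proportion of the Pisot numbers of each degree $d\geq3$, and of the Pisot units of each degree $d\geq4$. Both ranges of $d$ are best possible.
\end{abstract}

\section{Introduction}

In an integer base, every natural number has a finite expansion. In a non-integer base this is the weakest of three finiteness properties studied by Frougny and Solomyak \cite{FS}. In this paper we give a finite criterion for it which is valid for almost all Pisot numbers of any given degree, and we determine how often it holds without the other two properties.

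Let $\beta>1$, $\N_0=\N\cup\{0\}$ and $T(x)=\{\beta x\}$, where $\{y\}=y-\lfloor y\rfloor$. Given $x\geq0$, take $L\in\N_0$ with $x<\beta^L$. The \emph{beta-expansion} of $x$ is
$$x=\sum_{j\geq1}c_j\beta^{L-j},\qquad c_j=\lfloor\beta T^{j-1}(\beta^{-L}x)\rfloor,$$
and the \emph{$\beta$-fractional part} $\{x\}_\beta$ is the sum of the terms with $j>L$. We write $\Fin(\beta)$ for the set of $x\geq 0$ with only finitely many nonzero digits. The three properties are
$$\begin{array}{ll}
\mbox{(F$_1$)}&\N_0\subset\Fin(\beta),\\
\mbox{(PF)}&\N_0[1/\beta]\subset\Fin(\beta),\\
\mbox{(F)}&\Z[1/\beta]\cap[0,\infty)\subset\Fin(\beta).
\end{array}$$
Each implies the one above it, and (F$_1$) forces $\beta$ to be a Pisot number (\cite{A1,FS}).

Property (F) can be decided by a finite calculation (\cite{A1,SRS1}), and its frequency among Pisot numbers was studied by Akiyama, Brunotte, Peth\H{o} and Thuswaldner \cite{SRS4}. Every Pisot number of degree at most two has (PF) (\cite{FS}). Akiyama \cite{A3} found all numbers with (PF) and without (F).

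Much less is known about (F$_1$). Takamizo \cite{T} gave a sufficient condition for it, and proved that the root $\beta>1$ of $x^3-2tx^2+2tx-t$ $(t\geq2)$ has (F$_1$) without (PF). The same paper shows that no cubic unit does so. Carvalho and Moreira \cite{CM} found infinitely many further examples in the family $x^3-(t+1)x^2+tx-t$. These two cubic families have $O(X)$ members below $X$, while the number of Pisot numbers of degree $d$ below $X$ has order $X^d$.

A property has \emph{density} $\delta$ in a class of Pisot numbers if the proportion of the members $\beta\leq X$ which have it tends to $\delta$ as $X\to\infty$. It holds for \emph{almost all} members if $\delta=1$. Our main results are the following two theorems.

\begin{Thm}\label{main1}
Let $d\geq3$, and let $\omega(x)\to\infty$ as $x\to\infty$. For almost all Pisot numbers $\beta$ of degree $d$, and also for almost all Pisot units of degree $d$, property {\rm(F$_1$)} holds if and only if every natural number $N\leq\beta\,\omega(\beta)$ belongs to $\Fin(\beta)$.
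\end{Thm}

\begin{Thm}\label{main2}
Among the Pisot numbers of degree $d\geq2$, those with {\rm(F$_1$)} and without {\rm(PF)} have a density $\delta_d$. We have $\delta_2=0$, $\delta_3\geq1/192$, and $\delta_d>0$ for all $d\geq3$. Among the Pisot units of degree $d\geq3$, they have density $\delta_{d-1}/2$.
\end{Thm}

The number $\delta_d$ is expressed as a volume in \eqref{density}. Together with the results quoted above, Theorem \ref{main2} shows that (F$_1$) without (PF) occurs in degree $d$ exactly when $d\geq3$, and for units exactly when $d\geq4$. The next proposition shows that neither the exceptional set nor the condition $\omega\to\infty$ can be removed from Theorem \ref{main1}.

\begin{Prop}\label{sharp}
Let $K\in\N$.
\begin{enumerate}
\item[(1)] Infinitely many quartic Pisot numbers $\beta$ without {\rm(F$_1$)} satisfy $\N\cap[1,\beta^K]\subset\Fin(\beta)$.
\item[(2)] The quartic Pisot numbers $\beta$ without {\rm(F$_1$)} which satisfy $\N\cap[1,K\beta]\subset\Fin(\beta)$ have positive lower density.
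\end{enumerate}
\end{Prop}

We do not obtain a decision procedure for every single $\beta$. The obstacle is the possibility of one sequence $\re(\xi\alpha^j)$ that stays modulo one in a certain thin set, a question of the same kind as Mahler's $3/2$ problem. We exclude it only for almost every parameter.

The plan of the paper is as follows. In section \ref{sec:pre} we prove a slicing theorem for such sequences. In section \ref{sec:cond} we apply it to the backward orbits of shift radix systems and deduce Theorem \ref{main1}. Section \ref{sec:ex} contains the proofs of Theorem \ref{main2} and Proposition \ref{sharp}. Two analytic lemmas are proved in the Appendix.

\section{Preliminary}\label{sec:pre}

Let $\alpha\in\mathbb{C}$, $|\alpha|>1$ and $\K=\R(\alpha)$. We call $\alpha$ \emph{Diophantine} if
\begin{itemize}
\item $\alpha$ is real or $\alpha/|\alpha|$ is not a root of unity, and
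\item for each $H$ there is $C$ such that $|Q(\alpha)|\geq C^{-k}$ for all $k$ and all nonzero $Q\in\Z[x]$ of degree less than $k$ with coefficients in $[-H,H]$.
\end{itemize}

\begin{Lem}\label{dio}
Almost every real $\alpha$, and almost every complex $\alpha$, with $|\alpha|>1$ is Diophantine.
\end{Lem}

The proof is in the Appendix. Fix a Diophantine $\alpha$, and let $(V,A)$ be one of
$$\mbox{(I)}\ \ V=\K,\ Ay=\alpha y;\qquad \mbox{(II)}\ \ V=\K^2,\ A(y_1,y_2)=(y_2,\,2\alpha y_2-\alpha^2y_1).$$
We regard $V$ as a real Euclidean space with closed unit ball $\BB$. Determinants and dimensions are taken over $\R$. Let $\T=\R/\Z$ and $G=\T^{\N_0}$, let $\sigma$ be the shift, and let $\theta|_k$ denote the first $k$ coordinates of $\theta\in G$. Define $\Phi:V\to G$ by $(\Phi y)_j=\re (A^jy)_1 \bmod 1$. Then $\sigma\Phi=\Phi A$.

Let $Z\subset G$ be closed with $\sigma Z\subset Z$, and put $Z_k=\{z|_k\mid z\in Z\}$. Let $N_k$ be the least integer such that, for every $\theta\in G$, the set
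$$\{y\in\BB\mid(\theta+\Phi y)|_k\in Z_k\}$$
can be covered by $N_k$ translates of $A^{-k}\BB$. Both $N_k$ and $\vol Z_k$ are submultiplicative. So the limits
$$f=\lim_{k\to\infty}\frac1k\log N_k,\qquad\gamma(Z)=\lim_{k\to\infty}\frac1k\log\vol Z_k$$
exist in $[-\infty,\infty)$. The goal of this section is the following bound.

\begin{Thm}\label{key}
$f\leq\max\{0,\ \log|\det A|+\gamma(Z)\}$.
\end{Thm}

This is an analogue of the slicing theorem of Shmerkin \cite{Sh} and Wu \cite{Wu}. The passage from a large slice to a stationary process follows Furstenberg \cite{Fu}. The growth of dimension under repeated convolution goes back to \cite{LMP}, and the use of the central limit theorem at each scale to Hochman \cite{Ho}.

For the rest of the section we assume that the theorem fails. Fix a real $\gamma_1>\gamma(Z)$ and $\epsilon>0$ with
\begin{equation}\label{eps}
f-4\epsilon>\max\{0,\ \log|\det A|+\gamma_1\}.
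\end{equation}
Entropy and mutual information are denoted by $\sH$ and $\sI$.

\subsection{A stationary Markov chain}

Let $\mathcal L=\Z^{\dim V}\subset V$. Since $\dim V\leq4$, we have $\mathcal L+\BB=V$. Choose $L$ so large that, with $\hA=A^L$,
\begin{itemize}
\item $\|\hA^{-1}\|\leq1/2$, and every ball of radius $6$ contains at most $e^{\epsilon L}$ points of $\mathcal L$;
\item the compact set $U=Z_L+\Phi(5\hA^{-1}\BB)|_L$ has volume less than $e^{\gamma_1L}$.
\end{itemize}
For the second condition, fix $L_0$ and a neighbourhood $U_0$ of $Z_{L_0}$ of volume less than $e^{\gamma_1L_0}$. The $j$-th coordinate of a point of $\Phi(5A^{-L}\BB)$ is exponentially small in $L-j$. So the successive blocks of length $L_0$ of a point of $U$ lie in $U_0$, except for a bounded number at the end. This gives the condition for large $L$.

Take the digit set $\mathcal A=\mathcal L\cap(\hA\BB+\BB)$. For a finite or infinite word $\ba=a_1a_2\cdots$ over $\mathcal A$, put $x(\ba)=\sum_j\hA^{-j}a_j$. Then $|x(\ba)|\leq3$. For each $y\in V$,
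\begin{equation}\label{mult}
\#\{\ba\in\mathcal A^k\mid y\in x(\ba)+3\hA^{-k}\BB\}\leq e^{\epsilon kL},
\end{equation}
because $y$ and $a_1,\dots,a_{j-1}$ confine $a_j$ to a ball of radius $6$. A word and an initial state $\theta_0\in G$ determine the states
\begin{equation}\label{state}
\theta_j=\sigma^L\theta_{j-1}+\Phi a_j.
\end{equation}
We call the word \emph{admissible} from $\theta_0$ if every pair $(\theta_{j-1},a_j)$ lies in the closed set
$$\mathcal T=\{(\theta,a)\mid(\theta+\Phi\hA^{-1}(a+y))|_L\in Z_L\mbox{ for some }y\in\BB\}.$$

\begin{Lem}\label{chain}
There is a stationary Markov chain of the form \eqref{state}, in which $a_j$ is drawn from a law depending only on $\theta_{j-1}$, whose words are almost surely admissible and which satisfies $h:=\sH(a_1\mid\theta_0)\geq fL$.
\end{Lem}

\begin{proof}
We have $N_{kL}\geq e^{fkL}$ by submultiplicativity. Let $\theta_0$ attain $N_{kL}$. If $y_0\in\BB$ and $(\theta_0+\Phi y_0)|_{kL}\in Z_{kL}$, write $\hA y_{j-1}=a_j+y_j$ with $a_j\in\mathcal A$ and $y_j\in\BB$. Then $\ba=a_1\cdots a_k$ is admissible and $y_0\in x(\ba)+\hA^{-k}\BB$. Hence at least $e^{fkL}$ words of length $k$ are admissible from $\theta_0$.

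Choose one of them uniformly, choose $j\in\{1,\dots,k\}$ uniformly, and let $\pi_k$ be the law of $(\theta_{j-1},a_j)$. For every continuous, strictly positive probability kernel $\rho(a\mid\theta)$, Gibbs' inequality gives $-\int\log\rho\,d\pi_k\geq fL$. A weak limit point $\pi$ of $(\pi_k)$ satisfies the same inequality. The infimum over $\rho$ is the conditional entropy of $a$ given $\theta$. Moreover $\pi(\mathcal T)=1$, and $\theta$ and $\sigma^L\theta+\Phi a$ have the same law under $\pi$. So $\pi$ defines the required chain.
\end{proof}

We discard a null set of states, so that almost sure statements about the chain hold from every initial state. Let $\Sigma(\theta)$ be the covariance of $x(a_1a_2\cdots)$ given $\theta_0=\theta$, and let $E(\theta)\subset V$ be its range. Conditioning on $a_1$ gives $\hA^{-1}E(\theta_1)\subset E(\theta_0)$. The two dimensions have the same law, and so
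\begin{equation}\label{equiv}
E(\theta_j)=\hA^jE(\theta_0).
\end{equation}

\subsection{A test function}

Choose $\eta>0$ and a trigonometric polynomial $\psi\geq0$ on $\T^L$ such that $\int\psi<e^{\gamma_1L}$, and $\psi\geq1$ within distance $\eta$ of $U$. Here and below tori carry the maximum metric. Let the integer $H$ bound the entries of the frequencies of $\psi$. For $k\in\N$ define
$$\Psi(\theta)=\frac{e^4|\det A|^{kL}}{e^{(f-2\epsilon)kL}\vol\BB}\int_Ve^{-|y|}\prod_{j=0}^{k-1}\psi\bigl(\sigma^{jL}(\theta+\Phi y)|_L\bigr)\,dy.$$
This is a nonnegative trigonometric polynomial in $\theta|_{kL}$ with frequencies in $[-H,H]^{kL}$. Let $Y$ be the set of states from which at least $e^{(f-\epsilon)kL}$ words of length $k$ have positive probability. Put $c=\epsilon L$ and $p=c/\log\#\mathcal A$.

\begin{Lem}\label{test}
For large $k$ the following hold.
\begin{enumerate}
\item[(1)] $\int\Psi\leq e^{-ck}$, and $\Psi(\theta+\Phi y)\geq e^{-|y|}\Psi(\theta)$ for all $\theta,y$.
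\item[(2)] $\PP(\theta_0\in Y)\geq p$, and $E(\theta)\neq0$ for $\theta\in Y$.
\item[(3)] If $\theta\in Y$ and $\theta'|_{kL}$ is within $\eta$ of $\theta|_{kL}$, then $\Psi(\theta')\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Use \eqref{eps} for the first inequality and a change of variable for the second.

(2) We have
$$fkL\leq kh=\sH(a_1\cdots a_k\mid\theta_0)\leq(f-\epsilon)kL+\PP(\theta_0\in Y)\,k\log\#\mathcal A.$$
If $E(\theta)=0$, then $x(a_1a_2\cdots)$ is almost surely constant. So $\theta\notin Y$ by \eqref{mult}.

(3) Let $\ba\in\mathcal A^k$ be admissible from $\theta$ and $y\in x(\ba)+\hA^{-k}\BB\subset4\BB$. For $1\leq j\leq k$,
$$\sigma^{(j-1)L}(\theta+\Phi y)=\theta_{j-1}+\Phi\hA^{-1}(a_j+y_j)\quad\mbox{with }|y_j|\leq4,$$
and the first $L$ coordinates of this point lie in $U$. So the integrand of $\Psi(\theta')$ is at least $e^{-4}$ at $y$. By \eqref{mult}, such $y$ fill a volume of at least $e^{(f-2\epsilon)kL}|\det A|^{-kL}\vol\BB$.
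\end{proof}

We identify a frequency $(Q_j)\in[-H,H]^{kL}$ with the polynomial $Q=\sum Q_jx^j$. Its character takes the value $\exp(2\pi i\zeta_Q(y))$ at $\Phi y$, where $\zeta_Q(y)=\re(Q(A)y)_1$. Put $m=Kk$, with $K\in\N$ given by the next lemma. A subspace $E\neq0$ is \emph{nonresonant} if
$$\|\zeta_Q|_E\|\geq2^{-m}(2H+1)^{kL}\quad\mbox{for all such }Q\neq0.$$

\begin{Lem}\label{nonres}
If $K$ is large enough, the probability that $E(\theta_0)$ is zero or nonresonant tends to $1$ as $k\to\infty$.
\end{Lem}

\begin{proof}
Let $V_0=\ker(A-\alpha)$ and condition on the invariant event $E(\theta_0)\neq0$. For $y\neq0$, the angle between $A^jy=\alpha^jy+j\alpha^{j-1}(A-\alpha)y$ and $V_0$ tends to $0$. By \eqref{equiv}, the least angle between $E(\theta_j)$ and $V_0$ tends to $0$. Its law does not depend on $j$, so $E(\theta_0)\cap V_0\neq0$.

Thus either $E(\theta_0)\supset V_0$, or $\K=\mathbb C$ and the intersection is a real line. In the second case the law of the line is invariant under an irrational rotation, hence uniform. On $V_0$ we have $\zeta_Q(y)=\re(Q(\alpha)y_1)$. Therefore
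$$\PP\bigl(\|\zeta_Q|_{E(\theta_0)}\|<t|Q(\alpha)|\bigr)=O(t)$$
uniformly in $Q$. Now use $|Q(\alpha)|\geq C^{-kL}$ and sum over the at most $(2H+1)^{kL}$ polynomials.
\end{proof}

\subsection{Independent runs}

For a Euclidean space $E$ with $1\leq\dim E\leq4$, let $\Gamma_E$ be a random vector, independent of everything else, whose density $g$ is proportional to $e^{-|y|}$. The next lemma is proved in the Appendix.

\begin{Lem}\label{clt}
For $\kappa>0$ there is $C_\kappa\geq1$ such that the following holds for all $b\geq1$ and $R\geq R_0(\kappa,b)$. Let $D:E'\to E$ be an isomorphism with $\|D\|\leq1/2$ and $\|D^{-1}\|\leq b$. Let $Y_1,\dots,Y_R\in E$ be independent and centred, with $|Y_i|\leq6$, and put $S=R^{-1/2}\sum Y_i$. Then the density of $S+D\Gamma_{E'}$ is at most $C_\kappa b^4g$. It is at most $C_\kappa g$ if the covariance of $S$ is at least $\kappa$ in every direction.
\end{Lem}

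We choose the following constants in order. None depends on $k$.
\begin{itemize}
\item Take $\delta>0$ with $\|\hA\|^{4\delta K}\leq e^{c/4}$.
\item Call $\theta$ \emph{degenerate} if $\Sigma(\theta)$ has an eigenvalue in $(0,4\kappa)$. Take $\kappa$ so small that $\theta_0$ is degenerate with probability at most $p\delta/8$.
\item Take $q\in\N$ with $C_\kappa^{K/q}\leq e^{c/4}$ and $9\cdot4^{-q}\leq2\kappa$, and an integer $R\geq R_0(\kappa,\|\hA\|^q)$.
\end{itemize}
Let $k$ be a large multiple of $q$. For $\ba\in\mathcal A^m$ put $t(\ba)=\hA^mx(\ba)$. Given $R$ runs of the chain, call a time $j\in\{0,q,\dots,m-q\}$ \emph{bad} if more than half of their states at time $j$ are degenerate. The family of runs is \emph{regular} if at most $\delta m/q$ of these times are bad.

\begin{Lem}\label{indep}
Let $\vartheta\in G$ and let $E$ be nonresonant. Consider $R$ independent runs from fixed states with $E(\theta_0^{(i)})=\hA^{-m}E$, and let $\ba^{(i)}$ be their first $m$ digits. The probability that the family is regular and $\Psi(\vartheta+\Phi\sum_it(\ba^{(i)}))\geq1$ is $O(e^{-ck/2})$, uniformly in these data.
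\end{Lem}

\begin{proof}
Let $\mathcal F_j$ be generated by the first $j$ digits of all runs. Put
$$S_j=\sum_i\EE\bigl[x(a_1^{(i)}a_2^{(i)}\cdots)\mid\mathcal F_j\bigr],\qquad E_j=\hA^{j-m}E,$$
and define, averaging over $\Gamma_{E_j}$ only,
$$\Pi_j=\EE_\Gamma\,\Psi\bigl(\vartheta+\Phi\hA^m(S_j+\sqrt R\,\hA^{-j}\Gamma_{E_j})\bigr).$$
For $Q\neq0$, the functional $\zeta_Q\hA^m$ has norm at least $(2H+1)^{kL}$ on $E_0$. Since $|\nabla g|\leq g$, the Fourier transform of $g$ at this functional is at most $(2H+1)^{-kL}$ in modulus. The Fourier coefficients of $\Psi$ are bounded by $\int\Psi$. Hence $\Pi_0\leq2e^{-ck}$.

Given $\mathcal F_j$, the vector $\hA^j(S_{j+q}-S_j)$ is a sum of $R$ independent centred vectors in $E_j$ of norm at most $6$. The $i$-th has covariance at least $\Sigma(\theta_j^{(i)})-9\cdot4^{-q}I$. So the average covariance is at least $\kappa$ on $E_j$ unless $j$ is bad. Lemma \ref{clt} with $D=\hA^{-q}$ gives
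$$\EE[\Pi_{j+q}\mid\mathcal F_j]\leq
\begin{cases}C_\kappa\|\hA\|^{4q}\,\Pi_j&\mbox{if $j$ is bad,}\\ C_\kappa\Pi_j&\mbox{otherwise.}\end{cases}$$
Thus $\Pi_j$, divided by the product of the preceding factors, is a supermartingale. On the event in the lemma, the product of all factors is at most $C_\kappa^{m/q}\|\hA\|^{4\delta m}\leq e^{ck/2}$. Also $|\hA^mS_m-\sum_it(\ba^{(i)})|\leq3R$, so on this event Lemma \ref{test}-(1) bounds $\Pi_m$ below by a positive constant depending only on $R$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

We construct $R$ runs which are almost independent in the sense of entropy, but for which the event in Lemma \ref{indep} has probability bounded below.

\emph{Step 1: two runs from one state.} Fix $\epsilon'>0$ with $2RK\epsilon'<pc/4$. Choose a continuous positive kernel $\rho$ with $\EE[-\log\rho(a_1\mid\theta_0)]\leq h+\epsilon'$. Take a finite Borel partition of $G$, and let $\bar\theta$ denote a fixed point in the atom of $\theta$. By uniform continuity we may assume that each atom has diameter at most $\eta/R$ in the first $L$ coordinates, and that
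$$|\log\rho(a\mid\theta+z)-\log\rho(a\mid\bar\theta+z)|\leq\epsilon'\qquad(a\in\mathcal A,\ \theta,z\in G).$$

Draw $\theta_0$ from the stationary law. From it, draw two conditionally independent runs $(\theta_j,a_j)$ and $(\theta_j',a_j')$. Put $\ell_j=(\bar\theta_{j-1},a_j)$ and
$$\ba=a_1\cdots a_m,\qquad\ell=(\ell_1,\dots,\ell_m),\qquad w=(\ell_{m+1},\dots,\ell_{m+k}).$$
Define $\ba',w'$ in the same way, and let $\bd=(\ba,\ba')$ and $\bE=E(\theta_m)=E(\theta_m')$. The pairs $(\bE,w)$ and $(\bE,w')$ have the same law. By \eqref{state}, $w$ determines $\theta_m|_{kL}$ up to $\eta/R$, and
\begin{equation}\label{jump}
\theta_m'=\theta_m+\Phi(t(\ba')-t(\ba)).
\end{equation}

By \eqref{equiv}, all $E(\theta_j)$ generate the same $\sigma$-algebra. So $(\ell_j)$ is stationary given $\bE$, and $h_j=\sH(\ell_1,\dots,\ell_j\mid\bE)$ is subadditive. Hence
$$\sI(\ell;w\mid\bE)=h_m+h_k-h_{m+k}=o(k).$$
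Next, $\theta_{j-1}'-\theta_{j-1}$ is a function of the earlier digits of the two runs. Predicting $a_j'$ by the law $\rho(\,\cdot\mid\bar\theta_{j-1}+\theta_{j-1}'-\theta_{j-1})$ therefore gives $\sH(\ba'\mid\ell)\leq m(h+2\epsilon')$. The entropy of $\ba'$ given the whole first run is $mh$. So $\sI(\ba';w\mid\ell,\bE)\leq2\epsilon'm$, and
\begin{equation}\label{info}
\sI(\bd;w\mid\bE)\leq2\epsilon'm+o(k).
\end{equation}

\emph{Step 2: gluing.} We take $R$ copies of the experiment in Step 1, all with the same $\bE$. Given the first $i$ copies, the next one is drawn from the conditional law given $\bE$ and $w^{(i+1)}=w'^{(i)}$. Each copy has the original law. Choose a point $\vartheta(w)\in G$ compatible with each possible value of $w$. By \eqref{jump},
$$\vartheta^*=\vartheta(w^{(1)})+\Phi\sum_{i=1}^R\bigl(t(\ba'^{(i)})-t(\ba^{(i)})\bigr)$$
is within $\eta$ of $\theta_m'^{(R)}$ in the first $kL$ coordinates.

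For each $i$ independently, draw a new state $\tilde\theta^{(i)}$ from the conditional law of $\theta_0$ given $(\bE,\bd^{(i)})$. Let $\mathcal Q$ be the event that $\bE$ is nonresonant, $\Psi(\vartheta^*)\geq1$, and the runs with initial states $\tilde\theta^{(i)}$ and digits $\ba'^{(i)}$ form a regular family. Each of these runs has the stationary law. So each time is bad with probability at most $p\delta/4$, and regularity fails with probability at most $p/4$. By Lemmas \ref{test} and \ref{nonres}, $\PP(\mathcal Q)\geq p/2$ for large $k$.

\emph{Step 3: comparison.} Regard $\PP$ as the joint law of $\bE$, $w^{(1)}$ and the pairs $(\bd^{(i)},\tilde\theta^{(i)})$. Let $\PP^*$ be the law under which $w^{(1)}$ and these $R$ pairs are independent given $\bE$, with the same conditional marginals and the same law of $\bE$. The new states are attached by the same kernels under both laws. So the chain rule, data processing and \eqref{info} show that the relative entropy of $\PP$ with respect to $\PP^*$ is
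$$\sum_{i=1}^R\sI(\bd^{(i)};w^{(1)},\bd^{(1)},\dots,\bd^{(i-1)}\mid\bE)\leq\sum_{i=1}^R\sI(\bd^{(i)};w^{(i)}\mid\bE)\leq2RK\epsilon'k+o(k).$$
Under $\PP^*$, given $\bE$, $w^{(1)}$ and all $\tilde\theta^{(i)},\ba^{(i)}$, the words $\ba'^{(i)}$ come from independent runs. So $\PP^*(\mathcal Q)=O(e^{-ck/2})$ by Lemma \ref{indep}. The relative entropy is therefore at least
$$-\PP(\mathcal Q)\log\PP^*(\mathcal Q)-\log2\geq pck/4-O(1).$$
This contradicts the choice of $\epsilon'$. \qed

\section{Necessary and Sufficient Condition for Property (F$_1$)}\label{sec:cond}

\subsection{Shift radix system}

We give $\R^n$ the maximum norm and put $\be=(0,\dots,0,1)$. Let $\mathcal E_n$ be the set of $r\in\R^n$ for which all roots of $\chi_r(x)=x^n+r_nx^{n-1}+\dots+r_1$ have modulus less than $1$. For $r\in\mathcal E_n$ define
$$M_rl=(l_2,\dots,l_n,-r\cdot l),\qquad\tau_r(l)=(l_2,\dots,l_n,-\lfloor r\cdot l\rfloor),$$
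$$F_r=\{l\in\Z^n\mid\tau_r^j(l)=0\mbox{ for some }j\},\qquad B(r)=\sum_{j\geq0}|M_r^j\be|.$$
The map $\tau_r$ on $\Z^n$ is the shift radix system of \cite{SRS1}. We omit $r$ when it is clear. The function $B$ is continuous, the vectors $\be,M\be,\dots,M^{n-1}\be$ form a basis of $\R^n$, and
\begin{equation}\label{shadow}
|\tau^j(l)-M^jl|\leq B.
\end{equation}
So every orbit eventually stays in the finite set $\{|l|\leq B+1\}$.

Let $\beta$ be a Pisot number of degree $d=n+1\geq2$. Define $r=r(\beta)\in\mathcal E_n$ by writing its minimal polynomial as
$$x^d-a_nx^n-\dots-a_0=(x-\beta)\chi_r(x).$$
Then
\begin{equation}\label{coef}
\beta r_1=a_0,\qquad\beta r_{j+1}=r_j+a_j\ \ (1\leq j<n),\qquad\beta=r_n+a_n.
\end{equation}
Hence $1,r_1,\dots,r_n$ is a $\Z$-basis of $\Z[\beta]$. Define $\Lambda:\Z[\beta]\to\Z^n$ by $x\equiv r\cdot\Lambda(x)\bmod\Z$. By \eqref{coef}, $\Lambda(\beta x)=M\Lambda(x)+x\be$. It follows that $\Lambda$ conjugates $T$ on $\Z[\beta]\cap[0,1)$ to $\tau$. In particular, with $l(N)=\Lambda(\{N\}_\beta)$,
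$$N\in\Fin(\beta)\iff l(N)\in F_r.$$
Moreover $\beta$ has (F) if and only if $F_r=\Z^n$ (\cite{SRS1}).

\begin{Lem}\label{frac}
\begin{enumerate}
\item[(1)] If $N<\beta^2$, then $l(N)=-\lfloor N/\beta\rfloor\be$.
\item[(2)] If $\beta\to\infty$ and $N/\beta\to\infty$ while $r(\beta)$ stays in a compact subset of $\mathcal E_n$, then $l(N)=-(N/\beta)(\be+o(1))$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $N-\{N\}_\beta=\sum_{j\geq0}c_j\beta^j$ with digits $0\leq c_j<\beta$. Then $l(N)=-\sum c_j\Lambda(\beta^j)$. Since $\Lambda(1)=0$ and $\Lambda(\beta)=\be$, we get (1). The vector $v=(1,\beta,\dots,\beta^{n-1})/\chi_r(\beta)$ satisfies $\beta v=Mv+\be$. So $\Lambda(\beta^j)=\beta^jv-M^jv$ by induction. In the situation of (2), $\beta v\to\be$ and $\sum_j\|M^j\|$ is bounded. Hence $l(N)=-Nv+O(1)$.
\end{proof}

\begin{Thm}[Akiyama \cite{A3}]\label{aki}
If $\beta$ has {\rm(PF)} and not {\rm(F)}, its minimal polynomial is $x^d-(\lfloor\beta\rfloor+1)x^{d-1}+\sum_{i=2}^dc_ix^{d-i}$ with $c_i\geq0$, $c_d>0$ and $\sum c_i<\lfloor\beta\rfloor$. Conversely, a root $\beta>1$ of an integer polynomial $x^k-bx^{k-1}+\sum_{i=2}^kc_ix^{k-i}$ with $c_i\geq0$, $c_k>0$ and $b>1+\sum c_i$ has {\rm(PF)}.
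\end{Thm}

\begin{Lem}\label{pos}
Let $\beta>2$. If $\beta$ has a conjugate in $(0,1)$, then {\rm(PF)}, {\rm(F$_1$)} and $\lceil\beta\rceil\in\Fin(\beta)$ are equivalent. Otherwise {\rm(PF)} is equivalent to $F_r=\Z^n$.
\end{Lem}

\begin{proof}
Suppose that $\beta'\in(0,1)$ is a conjugate and that the expansion $\lceil\beta\rceil=\beta+\sum_{i\geq1}c_i\beta^{-i}$ is finite. The function $x+\sum c_ix^{-i}-\lceil\beta\rceil$ is strictly convex for $x>0$ and vanishes at $\beta'$ and $\beta$. So it is negative at $1$, and Theorem \ref{aki} gives (PF). For the last assertion, note that the first polynomial in Theorem \ref{aki} changes sign on $(0,1)$.
\end{proof}

The following counting argument is as in \cite{SRS4}.

\begin{Lem}\label{count}
As $\beta$ runs through the Pisot numbers of degree $n+1$, $r(\beta)$ is equidistributed in $\mathcal E_n$. If $n\geq2$, the units with $a_0=1$ and those with $a_0=-1$ each have density $1/2$ among the units, and in each class $(r_2,\dots,r_n)$ is equidistributed in $\mathcal E_{n-1}$.
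\end{Lem}

\begin{proof}
Let $a=a_n$ be large and put $s=(a_0,\dots,a_{n-1})/a$. For a Pisot number, \eqref{coef} gives $\beta=a+O(1)$ and $r(\beta)=s+O(1/a)$. Conversely, let $s$ lie in a fixed compact subset of $\mathcal E_n$ and let $a_0\neq0$. By Rouch\'e's theorem, $x^{n+1}-a\chi_s(x)$ has $n$ roots in the open unit disc. So it is the minimal polynomial of a Pisot number. The sets $\mathcal E_n$ are open and bounded with null boundary, and $(0,s')\in\mathcal E_n$ if and only if $s'\in\mathcal E_{n-1}$. The assertions follow by counting integer points in $a\mathcal E_n$ or $a\mathcal E_{n-1}$ and summing over $a$.
\end{proof}

Suppose that the roots of $\chi_r$ of largest modulus are simple and nonzero, and consist of one real root or one conjugate pair. This is an open condition. Let $\lambda$ be such a root with $\operatorname{Im}\lambda\geq0$, and put $\alpha=\alpha(r)=1/\lambda$. Let $W_r$ be the corresponding $M$-invariant line or plane. We call such an $r$ \emph{generic} if all roots are simple, $\alpha$ is Diophantine, and
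\begin{equation}\label{irr}
r\cdot l\notin\Z\quad\mbox{for all }l\in\Z^n\setminus\{0\}.
\end{equation}
Simple roots give smooth local coordinates on $\mathcal E_n$. So almost every $r$ is generic by Lemma \ref{dio}. Under \eqref{irr}, each single orbit of $\tau_r$ is unchanged by a small perturbation of $r$. Define
$$\mathcal N_n=\{r\in\mathcal E_n\mid\chi_r\mbox{ has no positive root, and }-k\be\in F_r\mbox{ for all }k\in\N\}.$$
The central result of this section is the following.

\begin{Thm}\label{tube}
For almost every $r\in\mathcal N_n$ and every $K>0$, only finitely many points of $\Z^n\setminus F_r$ lie within distance $K$ of $W_r$.
\end{Thm}

When $n=2$ and the roots are not real, this says that $\Z^2\setminus F_r$ is finite. Since $\tau_r$ is onto, the nonzero cycles then have no other preimages. This is essentially the first hypothesis of the sufficient condition in \cite[Section 3]{T}.

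\subsection{Preparation for the Proof of Theorem \ref{tube}}

For a real sequence $u=(u_j)_{j\geq0}$ put $[u]_j=(u_{j+n-1},\dots,u_j)$ and $(\Delta u)_j=u_j+r\cdot[u]_{j+1}$. Then
\begin{equation}\label{rec}
[u]_j=M[u]_{j+1}+(\Delta u)_j\be.
\end{equation}
An integer sequence satisfies $\tau([u]_{j+1})=[u]_j$ if and only if $(\Delta u)_j\in[0,1)$. For each $(e_j)\in[0,1]^{\N_0}$ there is a unique bounded $b$ with $(\Delta b)_j=e_j$. It is given by $[b]_j=\sum_{i\geq0}e_{j+i}M^i\be$, and so $|b_j|\leq B$.

For $\xi\in\K=\R(\alpha)$ let $\phi(\xi)=(\re(\xi\alpha^j))_{j\geq0}$. Then $\Delta\phi(\xi)=0$, and $\xi\mapsto[\phi(\xi)]_j$ maps $\K$ bijectively onto $W_r$. The next definition is modelled on exclusive points of Pisot tilings (\cite{A2}).

\begin{Def}\label{cap}
A real sequence $b$ is captured at depth $m$ if there is $\xi\in\K$ such that every integer sequence $v$ with
$$(\Delta(b+v))_j\in[0,1]\ \ (0\leq j<m)\quad\mbox{and}\quad|[b+v+\phi(\xi)]_m|\leq B+1$$
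satisfies $[v]_0=0$.
\end{Def}

This depends only on $b_0,\dots,b_{m+n-1}$. It is unaffected by adding to $b$ some $\phi(\xi')$, or an integer sequence $v$ with $[v]_0=0$. It is an open condition on $(r,b)$: for fixed $\xi$ the displayed conditions are closed, and by \eqref{rec} they bound $v_0,\dots,v_{m+n-1}$ locally uniformly.

Let $X(r)$ be the set of bounded $b$ with $\Delta b\in[0,1]^{\N_0}$ such that no $\sigma^jb$ $(j\geq0)$ is captured at any depth. Let $Z(r)\subset G$ be its reduction modulo one. Then $\sigma Z(r)\subset Z(r)$, and
\begin{equation}\label{usc}
r^i\to r,\quad z^i\in Z(r^i),\quad z^i\to z\quad\Longrightarrow\quad z\in Z(r).
\end{equation}

\begin{Lem}\label{path}
If the conclusion of Theorem \ref{tube} fails for a generic $r\in\mathcal N_n$, then $\phi(\xi)\bmod1$ lies in $Z(r)$ for some $\xi\neq0$.
\end{Lem}

\begin{proof}
The forward orbits of the infinitely many points in question avoid $F_r$, and by \eqref{shadow} they stay at bounded distance from $W_r$. There are finitely many periodic points, and each point has finitely many preimages because $r_1\neq0$. By K\"onig's lemma there is an integer sequence $u$ such that $\tau([u]_{j+1})=[u]_j$ and the $[u]_j$ are distinct points of these orbits.

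Let $b$ be the bounded sequence with $\Delta b=\Delta u$. Then $[b-u]_j=M^{-j}[b-u]_0$ is unbounded but stays at bounded distance from $W_r$. Hence $b=u+\phi(\xi)$ with $\xi\neq0$. It remains to show $b\in X(r)$.

Suppose that $b$ is captured at depth $m$ by $\xi'$; its shifts are treated in the same way. Put $w=-[\phi(\xi+\xi')]_m\in W_r$. The $W_r$-component of $\be$ is nonzero, and $\lambda$ is either negative or has argument incommensurable with $\pi$. So $M^i\be$ tends to $0$, and its directions accumulate at every direction of $W_r$. Thus $|-kM^i\be-w|\leq1$ for some $k,i\in\N$. The point $l=\tau^i(-k\be)$ lies in $F_r$ and satisfies $|l-w|\leq B+1$. Take an integer sequence $u'$ with $[u']_{m-j}=\tau^j(l)$ for $0\leq j\leq m$. Then $v=u'-u$ satisfies the conditions in Definition \ref{cap}. So $[u]_0=\tau^m(l)\in F_r$, a contradiction.
\end{proof}

For $e\in[0,1)$ let $\tau_{[e]}(v)=(v_2,\dots,v_n,-\lfloor e+r\cdot v\rfloor)$. These maps fix $0$, and
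\begin{equation}\label{diff}
\tau_{[e]}(v'+v)=\tau_{[e]}(v')+\tau_{[e']}(v),\qquad e'=\{e+r\cdot v'\}.
\end{equation}
The next proof uses the stable pairs of \cite{CKK} and an argument from Trahtman's solution of the road coloring problem \cite{Tr}. For Pisot bases, the corresponding coincidence property is due to Barge \cite{Ba}.

\begin{Lem}\label{sync}
Assume \eqref{irr}. Every finite subset of $\Z^n$ is sent to $0$ by a composition of maps $\tau_{[e]}$ with $e\notin\Z+r\cdot\Z^n$.
\end{Lem}

\begin{proof}
At first we allow all $e\in[0,1)$. Call a pair of points \emph{mergeable} if some composition identifies them, and \emph{stable} if its images under all compositions are mergeable. Stability is an equivalence relation preserved by the maps. By \eqref{diff}, both notions depend only on the difference of the pair. So the points which form a stable pair with $0$ make up a $\tau$-invariant subgroup $\mathcal H$.

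Call a set \emph{rigid} if no two distinct points of it are mergeable. Compositions map rigid sets injectively onto rigid sets. Long compositions map a given finite set into $\{|v|\leq B+1\}$. So there is a finite rigid set $C$ of largest size. After a translation it contains some $v_0\neq0$. Let $e=\{-r\cdot v_0\}$, and let $e'$ be slightly smaller. By \eqref{irr}, $\tau_{[e]}$ and $\tau_{[e']}$ agree on $C\setminus\{v_0\}$, while their values at $v_0$ differ by $\be$. If these two values were not a stable pair, some image of $\tau_{[e]}(C)\cup\tau_{[e']}(C)$ would be rigid of size $\#C+1$. Hence $\be\in\mathcal H$.

Since $\be,\tau(\be),\dots,\tau^{n-1}(\be)$ generate $\Z^n$, every pair is mergeable. Merging the points with $0$ one after another gives the required composition. Finally, its action on the finite set does not change when the parameters $e$ are slightly increased.
\end{proof}

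From now on $r$ is generic. For $0<\delta<1/2$ consider the compact set
$$\mathcal K_\delta=\Bigl\{\sum_{i\geq0}e_iM^i\be\ \Big|\ e_i\in[0,1]\mbox{ for all }i,\ \ e_0,\dots,e_{n-1}\in[\delta,1-\delta]\Bigr\}.$$

\begin{Lem}\label{prob}
There are $D\in\N$ and $p\in(0,1)$, depending on $r$ and $\delta$, with the following property. If $[b]_0\in\mathcal K_\delta$ is fixed and $b_n,b_{n+1},\dots$ are independent and uniform modulo one, then $b$ is captured at some depth at most $D$ with probability at least $p$.
\end{Lem}

\begin{proof}
By openness and compactness, it is enough to find one captured sequence with $[b]_0=y$ for each $y=\sum e_iM^i\be\in\mathcal K_\delta$. Take $m$ large, and take $e_i'\in(0,1)$ close to $e_i$ for $n\leq i<m$. By Lemma \ref{sync}, choose $e_m',\dots,e_{m'-1}'\notin\Z+r\cdot\Z^n$ so that $\tau_{[e_m']}\circ\dots\circ\tau_{[e_{m'-1}']}$ sends $\{|v|\leq2B+1\}$ to $0$. Put $e_i'=0$ for $i\geq m'$. A small change of $e_0,\dots,e_{n-1}$ gives $e_0',\dots,e_{n-1}'\in(0,1)$ with $\sum e_i'M^i\be=y$.

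Let $b$ be bounded with $(\Delta b)_i=e_i'$. Suppose that $v$ satisfies the conditions of Definition \ref{cap} at depth $m'$ with $\xi=0$. Then $|[v]_{m'}|\leq2B+1$, and $[v]_j=\tau_{[e_j']}([v]_{j+1})$ for $m\leq j<m'$. So $[v]_m=0$. Since $0<e_j'<1$ for $j<m$, we get $v_{m-1}=\dots=v_0=0$ in turn.
\end{proof}

\begin{Prop}\label{volume}
Let $J=|\alpha|^{\dim\K}$. Then $\gamma(Z(r))<-\log J$.
\end{Prop}

\begin{proof}
We use case (I) of section \ref{sec:pre} with $Z=Z(r)$. Let $Z_k'\subset Z_k$ come from those $b\in X(r)$ for which $[b]_j\in\mathcal K_\delta$ for at least $k/2$ indices $j\leq k-2n$. For any other $b\in X(r)$ and large $k$, at least $k/(3n)$ of the numbers $(\Delta b)_i$ with $i<k-n$ lie outside $[\delta,1-\delta]$. These $k-n$ numbers and $[b]_{k-n}$ are volume-preserving linear coordinates on $\R^k$. So, for a small fixed $\delta$,
\begin{equation}\label{v1}
\vol(Z_k\setminus Z_k')\leq(2B)^n2^k(2\delta)^{k/(3n)}=O((2J)^{-k}).
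\end{equation}

Let $\theta$ be uniform in $[0,1)^{\N_0}$. Let $\mathcal Q_k$ be the event that $(\theta+\Phi\xi)|_k\in Z_k'$ for some $\xi\in\BB$. We claim that $\PP(\mathcal Q_k)=O(e^{-ck})$ for some $c>0$.

On $\mathcal Q_k$, some $b$ as in the definition of $Z_k'$ agrees with $\theta+v+\phi(\xi)$ in the first $k$ coordinates, where $v$ is an integer sequence. Here $[v]_0$ lies in a finite set independent of $k$. Fix its value, and add it to the first $n$ coordinates of $\theta$ to obtain $\theta^*$. Call $j$ \emph{active} if there is a sequence $b'=\theta^*+v'+\phi(\xi')$, with $v'$ integral and $[v']_0=0$, such that
$$(\Delta b')_i\in(0,1)\ \ (i<j)\quad\mbox{and}\quad[b']_j\in\mathcal K_\delta.$$
This event is determined by $\theta_0,\dots,\theta_{j+n-1}$. Given these coordinates, if $j$ is active, then by Lemma \ref{prob} the sequence $\sigma^jb'$ is captured at depth at most $D$ with probability at least $p$. In that case $b'$ is captured at depth at most $j+D$, as in the last line of the proof of that lemma. Hence so is $\theta^*$.

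Almost surely, $(\Delta(\theta+v))_i\notin\Z$ for all $i$ and all integral $v$. So on $\mathcal Q_k$, with the fixed value of $[v]_0$, at least $k/2$ indices $j\leq k-2n$ are active. Yet $\theta^*$ is not captured at any depth at most $k-n$, since $b\in X(r)$. Testing successive active indices at least $D$ apart, we see that this has probability $O((1-p)^{k/(2D)})$. The claim follows.

Averaging over $\theta$ and $\xi\in\BB$ gives $\vol Z_k'\leq\PP(\mathcal Q_k)N_kJ^{-k}$. Put $\gamma_0=\log J+\gamma(Z)$. With \eqref{v1} we obtain $\gamma_0\leq\max\{-\log2,\ f-c\}$. Theorem \ref{key} gives $f\leq\max\{0,\gamma_0\}$. Together these force $\gamma_0<0$.
\end{proof}

\subsection{Proof of Theorem \ref{tube}}

Fix a generic $r$. We now use case (II) with $Z=Z(r)$, where $|\det A|=J^2$. Theorem \ref{key} and Proposition \ref{volume} give $f<\log J$. Suppose that $C_0$ unit balls cover $2\BB$, and fix $k$ with $C_0N_k<J^k$.

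For small $\eta>0$, let $S_\eta\subset\K^2$ be the set of points $(x,\alpha'x)$ such that, for some $r'$,
$$|r'-r|<\eta,\qquad\alpha'=\alpha(r'),\qquad|x|\geq1/\eta,\qquad(\re(x\alpha'^j))_{j\geq0}\bmod1\in Z(r').$$
The map $\mathcal G(x,x')=(x',x'^2/x)$ sends $S_\eta$ into itself. It is homogeneous of degree one, and its derivative at $(1,\alpha)$ is $A$.

\medskip
\emph{Claim.} If $\eta$ is small, then $\mathcal G^k(S_\eta\cap(z+\BB))$ can be covered by $C_0N_k$ unit balls for every $z\in\K^2$.

\medskip
Otherwise take counterexamples $z_i$ with $\eta_i\to0$. Then $|z_i|\to\infty$, and the ratio of the second coordinate of $z_i$ to the first tends to $\alpha$. So
$$\mathcal G^j(z_i+y)=\mathcal G^j(z_i)+A^jy+o(1)$$
uniformly for $y\in\BB$ and $j\leq k$. Along a subsequence, $(\re\mathcal G^j(z_i)_1)_{j<k}$ converges modulo one to some $\theta|_k$. By \eqref{usc}, any limit point $y$ of points $y_i\in\BB$ with $z_i+y_i\in S_{\eta_i}$ satisfies $(\theta+\Phi y)|_k\in Z_k$. So all the corresponding points $A^ky$ lie in $N_k$ unit balls. For large $i$, the concentric balls of radius $2$, translated by $\mathcal G^k(z_i)$, cover $\mathcal G^k(S_{\eta_i}\cap(z_i+\BB))$. This proves the Claim.

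Let $a=\inf\{|\alpha(r')|\mid|r'-r|<\eta\}$, and decrease $\eta$ so that $C_0N_k<a^{k\dim\K}$. By the Claim, $\mathcal G^{km}(S_\eta\cap(z+\BB))$ is covered by $(C_0N_k)^m$ unit balls. Its points $(x,\alpha'x)$ have $|x|\geq a^{km}$, so $\alpha'$ varies by $O(a^{-km})$ within each ball. Since $\mathcal G$ preserves $\alpha'$, letting $m\to\infty$ shows that the ratios $\alpha'$ occurring in $S_\eta$ form a null set in $\K$.

If the theorem fails at a generic $r'\in\mathcal N_n$ with $|r'-r|<\eta$, then $\alpha(r')$ is one of these ratios, by Lemma \ref{path} and shift invariance. So such $r'$ form a null set. Countably many of these neighbourhoods cover all generic parameters. \qed

\subsection{Proof of Theorem \ref{main1}}

Call a parameter \emph{typical} if it is generic and outside the null set excluded in Theorem \ref{tube}.

\begin{Prop}\label{stable}
Let $s$ be typical, and suppose that $\chi_s$ has no positive root. Let $\beta_i\to\infty$ be Pisot numbers of a fixed degree whose parameters $r^i=r(\beta_i)$ satisfy
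$$\mbox{\rm(a)}\ \ r^i\to s,\qquad\mbox{or}\qquad\mbox{\rm(b)}\ \ r^i\to(0,s)\ \mbox{ and }\ r^i_1>0.$$
\begin{enumerate}
\item[(1)] If $-k\be\notin F_s$ for some $k\in\N$, then $\lceil k\beta_i\rceil\notin\Fin(\beta_i)$ for large $i$.
\item[(2)] If $-k\be\in F_s$ for all $k\in\N$, then $\beta_i$ has {\rm(F$_1$)} for large $i$.
\item[(3)] For large $i$, $\beta_i$ has {\rm(PF)} if and only if $F_s$ is the whole lattice.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $r^*=\lim r^i$. Let $\pi$ be the identity in case (a), and the deletion of the first coordinate in case (b). For a fixed integer vector $l$ with $\pi l\neq0$ and all large $i$,
\begin{equation}\label{local}
l\in F_{r^i}\iff\pi l\in F_s.
\end{equation}
Indeed, by \eqref{irr} the orbit of $l$ projects to the finite orbit of $\pi l$ until the latter reaches $0$. This settles case (a), and case (b) when $\pi l\notin F_s$. In the remaining case the orbit of $l$ reaches a point $(c,0,\dots,0)$ with $0<s_1c<1$. As $s_1=\chi_s(0)>0$, we have $0<r_1^ic<1$ for large $i$. So the next point is $0$.

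(1) This follows from \eqref{local} and Lemma \ref{frac}-(1).

(2) Suppose that $N_i\notin\Fin(\beta_i)$ along a subsequence. By \eqref{local} and Lemma \ref{frac}, $t_i=N_i/\beta_i\to\infty$ and $l(N_i)=-t_i(\be+o(1))$. Write $l(N_i)=w_i+z_i$, where $w_i\in W_{r^i}$ and $z_i$ lies in the complementary invariant subspace. The $W_{r^*}$-component of $\be$ is nonzero. Hence, uniformly in $j$,
$$|M_{r^i}^jw_i|\asymp t_i|\lambda(r^i)|^j,\qquad|M_{r^i}^jz_i|=O(t_i\rho^j)$$
with a fixed $\rho<|\lambda(s)|$.

Given $R>0$, choose $j_i\to\infty$ so that $|M_{r^i}^{j_i}w_i|$ is bounded and at least $R$. Along a further subsequence, $M_{r^i}^{j_i}l(N_i)\to w\in W_{r^*}$ with $|w|\geq R$. By \eqref{shadow} we may also assume that $\tau_{r^i}^{j_i}(l(N_i))$ is a constant vector $l$, with $|l-w|\leq B(r^*)$. The map $\pi$ sends $W_{r^*}$ isomorphically onto $W_s$. So for large $R$, Theorem \ref{tube} gives $\pi l\in F_s\setminus\{0\}$. By \eqref{local}, $N_i\in\Fin(\beta_i)$ for large $i$, a contradiction.

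(3) We have $\chi_s>0$ on $[0,1]$. The same holds for $\chi_{r^i}$ when $i$ is large; in case (b) use $\chi_{r^i}(x)=r^i_1+x\chi_{\pi r^i}(x)$. By Lemma \ref{pos} and \eqref{shadow}, $\beta_i$ then has (PF) if and only if $F_{r^i}$ is the whole lattice, and it is enough to test the vectors with $|l|\leq B(r^*)+1$. Those with $\pi l=0$ are mapped to $0$ or $\be$. So \eqref{local} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $s\in\mathcal E_{d-1}$ be typical. If $\chi_s$ has a positive root, this root persists near $s$ and we use Lemma \ref{pos}. Otherwise we use Proposition \ref{stable}-(a). In both cases, $s$ has a neighbourhood such that every large $\beta$ with $r(\beta)$ in it satisfies the equivalence in the theorem. These neighbourhoods form an open set of full measure, so Lemma \ref{count} gives the first assertion.

For units with $a_0=1$ we argue in the same way, with $s\in\mathcal E_{d-2}$ and Proposition \ref{stable}-(b). If $a_0=-1$, then $\chi_r(0)<0<\chi_r(1)$, and Lemma \ref{pos} applies.
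\end{proof}

\section{Cubic and Quartic Pisot Cases}\label{sec:ex}

\subsection{Proof of Theorem \ref{main2}}

We start with an open set of cubic parameters. The set $Q$ in the proof is the one computed in \cite[Section 4]{T} for $x^3-2tx^2+2tx-t$. It is used as a set of witnesses in the sense of \cite{SRS1}.

\begin{Lem}\label{triangle}
Let $r$ lie in the open triangle with vertices $(\frac12,-1)$, $(\frac23,-1)$ and $(\frac34,-\frac54)$. Then $F_r=\Z^2\setminus\{(1,1)\}$ and $r\in\mathcal N_2$.
\end{Lem}

\begin{proof}
Evaluating at the three vertices, we obtain the following table.
$$\begin{array}{l|c}
v&\mbox{open interval containing }-r\cdot v\\\hline
(2,0),\ (1,-1)&(-2,-1)\\
(1,0),\ (2,1),\ (3,1)&(-1,0)\\
(1,1),\ (2,2),\ (3,2)&(0,1)\\
(0,1),\ (1,2),\ (3,3)&(1,2)\\
(2,3)&(1,3)\\
(0,2)&(2,3)
\end{array}$$
Let $Q$ consist of these vectors, their negatives and $0$. The last entry of $\tau_{[e]}(v)$ is the floor or the ceiling of $-r\cdot v$. So $\tau_{[e]}(Q)\subset Q$ for all $e$. The map $\tau$ takes the ceiling, and acts as follows:
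\begin{gather*}
(2,0)\to(0,-1)\to(-1,-1)\to(-1,0)\to(0,1),\qquad(1,-1)\to(-1,-1),\\
(0,1)\to(1,2)\to(2,2)\to(2,1)\to(1,0)\to(0,0),\qquad(3,1)\to(1,0),\\
(-1,-2)\to(-2,-1)\to(-1,1)\to(1,2),\qquad(-3,-3)\to(-3,-1)\to(-1,1),\\
(0,-2)\to(-2,-2)\to(-2,0)\to(0,2)\to(2,3)\to(3,2)\mbox{ or }(3,3),\\
(3,3)\to(3,2)\to(2,1),\qquad(-3,-2)\to(-2,0),\\
(-2,-3)\to(-3,-1)\mbox{ or }(-3,-2).
\end{gather*}
Thus $Q\setminus\{(1,1)\}\subset F_r$. The table entries for $(0,1)$, $(1,1)$ and $(2,1)$ show that $\tau^{-1}(1,1)=\{(1,1)\}$.

Let $l\in F_r$ and $v\in\{\pm(1,0),\pm(0,1)\}$. By \eqref{diff}, $\tau^j(l+v)-\tau^j(l)\in Q$ for all $j$. So the orbit of $l+v$ enters $Q$, and either $l+v\in F_r$ or $l+v=(1,1)$. The square grid with one point removed is connected, which gives the first assertion. Finally $r_2^2<25/16<4r_1$, so $\chi_r$ has no real root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
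Let $s\in\mathcal E_{d-1}$ be typical. By Lemma \ref{pos} and Proposition \ref{stable}-(a), a large $\beta$ with $r(\beta)$ near $s$ has (F$_1$) without (PF) if and only if $s\in\mathcal N_{d-1}$ and $F_s\neq\Z^{d-1}$. Applying Lemma \ref{count} to the unions of the neighbourhoods of each kind, we see that the density exists and equals
\begin{equation}\label{density}
\delta_d=\frac{\vol\{s\in\mathcal N_{d-1}\mid F_s\neq\Z^{d-1}\}}{\vol\mathcal E_{d-1}}.
\end{equation}
In the same way, Proposition \ref{stable}-(b) gives the density $\delta_{d-1}$ among the units with $a_0=1$. Among those with $a_0=-1$ the density is $0$ by Lemma \ref{pos}.

We have $\delta_2=0$ by \cite{FS}. The triangle in Lemma \ref{triangle} has area $1/48$, and $\mathcal E_2=\{|r_1|<1,\ |r_2|<1+r_1\}$ has area $4$. So $\delta_3\geq1/192$.

Suppose that $\delta_{d-1}>0$, and choose a typical $s\in\mathcal N_{d-2}$ with $F_s\neq\Z^{d-2}$. By Proposition \ref{stable}-(b), there is $\epsilon>0$ such that every large $\beta$ of degree $d$ whose parameter lies in
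$$\{r\in\mathcal E_{d-1}\mid|r-(0,s)|<\epsilon,\ r_1>0\}$$
has (F$_1$) without (PF). This set is open and nonempty, so $\delta_d>0$ by Lemma \ref{count}.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

Fix an integer $c\geq\max\{4,K\}$ and let $a\to\infty$ through the integers. By the proof of Lemma \ref{count},
$$x^4-ax^3+2x^2+x-c$$
is the minimal polynomial of a Pisot number $\beta$. By \eqref{coef}, $r(\beta)=\beta^{-1}(c,-1,-2)+O(\beta^{-2})$.

If $l=(X,Y,Z)=O(\beta^{1/2})$, the last entry of $\tau(l)$ is therefore $1$ when $-cX+Y+2Z>0$, and $0$ when $-cX+Y+2Z<0$. So $(1,0,1)$ and $(0,1,0)$ form a cycle. For positive $k=O(\beta^{1/2})$ we have
\begin{equation}\label{orbit}
\begin{split}
(0,0,-k)&\to(0,-k,0)\to(-k,0,0)\to(0,0,1)\to(0,1,1)\\
&\to(1,1,1)\to(1,1,0)\to(1,0,0)\to0.
\end{split}
\end{equation}
If $|l|\to\infty$, then, with the ceiling taken in each coordinate,
$$\tau^3(l)=\bigl\lceil\beta^{-1}\bigl((-cX+Y+2Z,\ -cY+Z,\ -cZ)+o(|l|)\bigr)\bigr\rceil.$$
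Now let $l=-t(\be+o(1))$. If $m\geq1$ is fixed and $t\beta^{1-m}\to\infty$, induction gives
\begin{equation}\label{blocks}
\tau^{3m}(l)=\bigl\lceil(-1)^{m+1}t(c/\beta)^m\bigl((-\mu_1,-\mu_2,1)+o(1)\bigr)\bigr\rceil,
\end{equation}
where
$$\mu_1=\frac{2m}c-\frac{m(m-1)}{2c^2},\qquad\mu_2=\frac mc.$$

(1) Consider any sequence of natural numbers $N\leq\beta^{2c+1}$, and put $t=N/\beta$. It is enough to show $N\in\Fin(\beta)$ along a subsequence. If $t$ is bounded, this follows from Lemma \ref{frac}-(1) and \eqref{orbit}. If $t\to\infty$, let $m\geq1$ be least with $t\leq\beta^{m+1/2}$. Then $m\leq2c$, and we may assume that $m$ is constant. We have $t\beta^{1-m}\to\infty$ and $\mu_1>\mu_2>0$. By Lemma \ref{frac}-(2) and \eqref{blocks}, $(X,Y,Z)=\tau^{3m}(l(N))$ is $O(\beta^{1/2})$, and there are two cases.
\begin{itemize}
\item If $m$ is odd, then $X\leq Y\leq0<Z$, and $(X,Y,Z)\to(Y,Z,1)\to(Z,1,1)\to(1,1,0)$.
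\item If $m$ is even, then $X\geq Y>0\geq Z$, and $(X,Y,Z)\to(Y,Z,0)\to(Z,0,0)$.
\end{itemize}
In both cases $N\in\Fin(\beta)$ by \eqref{orbit}. So for large $a$, all natural numbers up to $\beta^{2c+1}$ lie in $\Fin(\beta)$.

Next take $m=4c+3$ and $t=\beta^{m-1/2}$. Then $\mu_1<0$, and \eqref{blocks} gives $\tau^{3m}(l)=(1,0,1)$. This applies both to $l=l(\lceil t\beta\rceil)$ and to $l=-\lceil t\rceil\be$. The first choice shows that $\beta$ does not have (F$_1$).

(2) Fix one such large $\beta$. By \eqref{orbit} and the second choice, $F_{r(\beta)}$ contains $-\be,\dots,-K\be$ but not $-k_0\be$, where $k_0=\lceil t\rceil$. Since $r(\beta)$ satisfies \eqref{irr}, the same holds on a neighbourhood of $r(\beta)$. Now apply Lemmas \ref{frac}-(1) and \ref{count}. \qed

\section*{Appendix: Proof of Lemmas}

\begin{proof}[Proof of Lemma \ref{dio}]
Fix $H\in\N$ and $0<\rho<\rho_1<\rho_2<1$. For $Q$ as in the definition, put $Q^*(z)=z^{\deg Q}Q(1/z)$. Then $|Q(\alpha)|\geq|Q^*(1/\alpha)|$ and $|Q^*(0)|\geq1$, and $|Q^*|\leq H/(1-\rho_2)$ on $|z|\leq\rho_2$. By Jensen's formula, $Q^*$ has at most $m$ zeros $z_i$ in $|z|\leq\rho_1$, where $m\geq1$ does not depend on $Q$.

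The quotient $Q^*/\prod(z-z_i)$ is uniformly bounded on $|z|\leq\rho_2$, has modulus at least $1$ at $0$, and has no zero in $|z|\leq\rho_1$. By Harnack's inequality its modulus is uniformly bounded below on $|z|\leq\rho$. So $\{|z|\leq\rho\mid|Q^*(z)|<C^{-k}\}$ is covered by $m$ discs of radius $O(C^{-k/m})$. There are at most $(2H+1)^k$ polynomials. For large $C$, the Borel--Cantelli lemma, on the line or in the plane, gives the required bound for all large $k$ at almost every $\alpha$ with $|\alpha|\geq1/\rho$. For transcendental $\alpha$, increasing $C$ covers the remaining $k$. The condition on $\alpha/|\alpha|$ excludes a null set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clt}]
Identify $E'$ with $E$ isometrically. The density $g_D$ of $D\Gamma_{E'}$ satisfies $g_D\leq b^4g$. The density to be estimated is $y\mapsto\EE\,g_D(y-S)$, and
$$g_D(y-s)/g(y)\leq b^4e^{|s|}.$$
By Hoeffding's inequality, $\EE e^{2|S|}$ is bounded by an absolute constant. This gives the first bound.

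For fixed $b$, the functions $s\mapsto g_D(y-s)/g(y)$ have $b$-Lipschitz logarithms and the envelope $b^4e^{|s|}$. So they are locally equicontinuous, and uniformly integrable for the laws of $S$. Suppose that the covariance of $S$ is at least $\kappa$; it is at most $36$. By the Lindeberg central limit theorem and compactness of the set of covariances, for $R\geq R_0(\kappa,b)$ the expectations of all these functions change by at most $1$ when $S$ is replaced by a centred Gaussian vector with the same covariance. The Gaussian density is at most $C'g$, where $C'$ depends only on $\kappa$. Its convolution with $g_D$ is at most $C'g\cdot\EE e^{|\Gamma_{E'}|/2}\leq16C'g$. This gives the second bound.
\end{proof}

\end{document}
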